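# Elementary Divisors and Buchsbaum–Rim Multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(R,\mathfrak m)$ be a Noetherian local ring of dimension $d\ge1$, and $M\subseteq\mathfrak mR^p$ a submodule of finite colength. The associated Buchsbaum–Rim multiplicities of $M$ are the coefficients of the leading form of its Buchsbaum–Rim polynomial in two variables. We determine which sequences occur, up to scaling and closure, in every rank when $d\le2$, and in every dimension when $p\le4$. They are the sequences $h_d(a_1,\dots,a_j)$, where $h_d$ is the complete symmetric polynomial and $a_1\le\dots\le a_p$ are positive reals; over a discrete valuation ring, the $a_i$ are the exponents of the elementary divisors. For arbitrary $d$ and $p$, we solve the same problem for any three of the multiplicities. The classification of the whole sequence remains open when $d\ge3$ and $p\ge5$.

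## 1. Introduction

Teissier [16] and Rees and Sharp [14] proved that the mixed multiplicities of two primary ideals form a log-convex sequence. In the projective setting the inequalities are reversed, and Huh [7] showed that they essentially characterize, up to a multiple, the sequences that occur. The counterparts of these multiplicities for modules were introduced by Kleiman and Thorup [12], [13] and by Kirby and Rees [11], extending the work of Buchsbaum and Rim [2]. Those authors established the formal properties and positivity. However, Teissier's inequalities do not carry over as they stand; see Jorge Pérez [8]. Here we find what replaces them for the associated multiplicities of one module.

Sections 2 and 3 express all these multiplicities as moments of a single convex function. Section 4 treats three multiplicities at a time. Section 5 reduces the full problem to a linear inequality for convex functions, and proves it in rank at most four. Section 6 proves it in dimension two. Section 7 draws the conclusions and compares them with earlier work.

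To be more precise, let $S:=R[T_1,\dots,T_p]$, and let $M\subseteq\mathfrak mS_1$ be a submodule of finite colength. Set $r:=d+p-1$. For large $n$ and $q$, the length of $S_{n+q}/M^nS_q$ is a polynomial with leading form
$$\sum_k e^k(M)\,n^{r-k}q^k/(r-k)!\,k!;$$
see [13, (8.2)]. The $e^k(M)$ are the *associated multiplicities*, and $e^0(M)$ is the Buchsbaum–Rim multiplicity. By [11] and [12],
$$e^0(M)\ge\dots\ge e^{p-1}(M)>0\quad\text{and}\quad e^k(M)=0\text{ for }k\ge p.$$
We reverse the numbering, and set $b_j(M):=e^{p-j}(M)$ for $1\le j\le p$.

Let $h_d$ be the sum of all monomials of degree $d$. If $R$ is regular and $M=\bigoplus\mathfrak m^{a_i}T_i$ with $a_1\le\dots\le a_p$, then
$$b_j(M)=h_d(a_1,\dots,a_j)\quad\text{for }1\le j\le p.\tag{1.1}$$
Over a discrete valuation ring, every module has this form in a suitable basis. In higher dimension there is no such normal form. Nevertheless, our main theorem (7.1) asserts that a numerical one survives: *if $d\le2$ or $p\le4$, then for every $R$ and every $M$, there are unique real numbers $0<a_1\le\dots\le a_p$ such that* (1.1) *holds.* The direct sums show that the $a_i$ are subject to no further closed homogeneous condition.

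Thus the inequalities $a_j\le a_{j+1}$ form a complete system. For $d=2$ they read as follows. Set $b_0:=s_0:=0$, and let $s_j$ be the positive root of
$$s_j(s_j-s_{j-1})=b_j-b_{j-1}.$$
Then the sequence $s_0,\dots,s_p$ is convex. Unlike Teissier's inequalities, these involve all the preceding multiplicities, and they do not follow from inequalities among three terms; see (7.3).

For arbitrary $d$ and $p$, Theorem (4.2) shows that any three of the $b_j$ are given by (1.1) for a suitable nondecreasing sequence. Moreover, by (7.2), the inequalities of dimension two hold in every higher dimension after a normalization. We expect (1.1) to hold in general, but we have not proved it when $d\ge3$ and $p\ge5$. It would follow from Statement (5.1).

The proofs begin with the formula of (3.2),
$$d!\,b_j(M)=\mathbb E\,N(\gamma_1,\dots,\gamma_j,0,\dots,0)^d.$$
Here the $\gamma_i$ are independent exponential random variables, and $N$ is a convex homogeneous function. It records the multiplicities of the ideals of leading coefficients of the powers of $M$ in generic coordinates. For the direct sums above, $N$ is the linear form $\sum a_ix_i$. So we must show that, among all such functions with given $b_1,\dots,b_j$, a linear one minimizes $b_{j+1}$. We do so by comparing values inside the orthant with values on a facet, along suitably slanted lines.

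## 2. Generic coordinates

**(2.1) Setup.** Keep the notation of the introduction, and fix $c$ such that $\mathfrak m^cS_1\subseteq M$. We use two known facts. First, by [11] and [12],
$$e^0(M)=\lim_{n\to\infty}r!\,\operatorname{length}(S_n/M^n)/n^r.\tag{2.1.1}$$
Second, the $e^k(M)$ are unchanged by completion, and by [13, (8.1), (8.2)] they are linear in the fundamental cycle. Hence
$$b_j(M)=\sum_{\mathfrak p}\operatorname{length}(\widehat R_{\mathfrak p})\,b_j(M_{(\mathfrak p)}),\tag{2.1.2}$$
where $\mathfrak p$ runs through the primes of $\widehat R$ of dimension $d$, and $M_{(\mathfrak p)}$ is the submodule of $(\widehat R/\mathfrak p)^p$ generated by $M$.

Let $g=(g_{ji})$ be a lower unitriangular $p\times p$ matrix with indeterminate entries below the diagonal. Set
$$R':=R[g]_{\mathfrak mR[g]},\quad S':=S\otimes R',\quad M':=M\otimes R',\quad U_j:=T_j+\sum_{i<j}g_{ji}T_i.$$
The extension $R'/R$ is flat and preserves lengths. Let $M_j$ be the image of $M'$ in
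$$S'/(U_{j+1},\dots,U_p)=R'[U_1,\dots,U_j].$$

**(2.2) Lemma.** *We have $b_j(M)=e^0(M_j)$.*

**Proof.** Assume $p\ge2$, and adjoin only the last row of $g$, obtaining a local ring $R_1$. Form the Noetherian bigraded ring $G$ with
$$G_{i,k}:=M^iS_k/M^{i+1}S_{k-1},\quad\text{where }S_{-1}:=0.$$
Each associated prime of $G\otimes R_1$ is extended from $G$. So, if it contains $U_p$, then it contains all of $G_{0,1}$. Hence the annihilator of $U_p$ is killed by a power of $G_{0,1}$. Being finitely generated, it vanishes in every bidegree $(i,k)$ with $k\ge k_0$, say.

Therefore, over $R_1$, multiplication by $U_p$ gives an injection
$$S_{n+q-1}/M^nS_{q-1}\longrightarrow S_{n+q}/M^nS_q\quad\text{for }q>k_0;$$
indeed, it does so on the factors of the $M$-adic filtrations. Thus passing to the quotient by $U_p$ replaces the Buchsbaum–Rim polynomial by its first difference in $q$, and so $e^k$ by $e^{k+1}$. Repeating the argument with $U_{p-1},\dots,U_{j+1}$ yields the assertion. ∎

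**(2.3)** (*Leading coefficients*). Order $\mathbb Z^p$ by declaring $\alpha<\beta$ if the last nonzero coordinate of $\beta-\alpha$ is positive. Write $|x|$ for the sum of the coordinates of a vector $x$, and $\varepsilon_i$ for the unit vectors. Set $\delta_i:=\varepsilon_{i+1}-\varepsilon_i$, so $\delta_i>0$.

For $\alpha\in\mathbb N^p$, let $\mathfrak a_\alpha$ be the ideal of all $z\in R'$ such that $M'^{|\alpha|}$ contains an element of the form
$$zU^\alpha+\sum_{\beta>\alpha}z_\beta U^\beta.$$
Clearly,
$$\mathfrak a_\alpha\mathfrak a_\beta\subseteq\mathfrak a_{\alpha+\beta}\quad\text{and}\quad\mathfrak m^{c|\alpha|}R'\subseteq\mathfrak a_\alpha\subseteq\mathfrak m^{|\alpha|}R'.\tag{2.3.1}$$
Set $\lambda(\alpha):=\operatorname{length}(R'/\mathfrak a_\alpha)$. In a given degree, the monomials in $U_1,\dots,U_j$ precede all the others. So filtering by the order yields
$$\operatorname{length}\bigl(R'[U_1,\dots,U_j]_n/M_j^n\bigr)=\sum_{\alpha\in\mathbb N^j,\ |\alpha|=n}\lambda(\alpha).\tag{2.3.2}$$

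**(2.4) Lemma.** *Let $\alpha\in\mathbb N^p$ and $i<p$, and set $k:=\alpha_{i+1}$. Then $\mathfrak a_\alpha\subseteq\mathfrak a_{\alpha-k\delta_i}$.*

**Proof.** Let $E$ be the matrix unit in position $(i+1,i)$. The substitution $g\mapsto(1+sE)g$ defines an $R$-algebra map $\tau\colon R[g]\to R'[[s]]$. Modulo $s$ it is the localization map; so it extends to $R'$. Extend it to $S'$ by fixing the $T_m$. Then $\tau U_{i+1}=U_{i+1}+sU_i$, and $\tau$ fixes the other $U_m$.

Take $F=\sum_{\beta\ge\alpha}z_\beta U^\beta$ in $M'^{|\alpha|}$. Since $\tau$ fixes the elements of $M$, the coefficient of $s^k$ in $\tau F$ lies in $M'^{|\alpha|}$ too. Write $\tau z=\sum\tau_e(z)s^e$. Then this coefficient is
$$\sum_{\beta\ge\alpha}\ \sum_{e=0}^k\binom{\beta_{i+1}}{e}\tau_{k-e}(z_\beta)\,U^{\beta-e\delta_i}.$$
Now, $\beta-e\delta_i\ge\alpha-k\delta_i$, with equality only if $\beta=\alpha$ and $e=k$. The corresponding term has coefficient $z_\alpha$. Hence $z_\alpha\in\mathfrak a_{\alpha-k\delta_i}$. ∎

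## 3. The convex function

**(3.1)** (*Admissible functions*). View $\mathbb R^j_+$ as the face of $\mathbb R^p_+$ spanned by $\varepsilon_1,\dots,\varepsilon_j$, and let $\Delta_j$ be its simplex $|x|=1$. Let $\gamma_1,\gamma_2,\dots$ be independent random variables with density $e^{-t}$ on $\mathbb R_+$. Set
$$\mathbb E_jf:=\mathbb E\,f(\gamma_1,\dots,\gamma_j,0,\dots,0).$$
Recall that $\gamma_1+\dots+\gamma_j$ has density $t^{j-1}e^{-t}/(j-1)!$, and that the quotient of $(\gamma_1,\dots,\gamma_j)$ by this sum is independent of it and uniform on $\Delta_j$. So, if $f$ is homogeneous of degree $k$, then
$$\mathbb E_jf=(k+j-1)!\int_{\Delta_j}f\,dx_1\cdots dx_{j-1}.\tag{3.1.1}$$
Since $\mathbb E\gamma_i^k=k!$, the multinomial theorem gives
$$\mathbb E_j\Bigl(\sum a_ix_i\Bigr)^d=d!\,h_d(a_1,\dots,a_j).\tag{3.1.2}$$

Call a function $N$ on $\mathbb R^p_+$ *admissible* if it is continuous, convex, homogeneous of degree 1, positive off the origin, and nondecreasing in each direction $\delta_i$. The last condition implies that
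$$N(x)\le N(x')\quad\text{if }|x|=|x'|\text{ and }\sum_{i\le m}x'_i\le\sum_{i\le m}x_i\text{ for all }m.\tag{3.1.3}$$
Indeed, $x'$ is reached from $x$ by moving along $\delta_1,\delta_2,\dots$ in turn. Set $b_j(N):=\mathbb E_jN^d/d!$.

**(3.2) Theorem** (The integral formula). *There is an admissible function $N$ such that $b_j(M)=b_j(N)$ for $1\le j\le p$.*

**Proof.** If finitely many $N_i$ are admissible and $m_i>0$, then $(\sum m_iN_i^d)^{1/d}$ is admissible. So, by (2.1.2), we may assume that $R$ is a complete domain. Then $R'$ is an excellent domain, so analytically unramified.

We use two theorems. The Minkowski inequality [14], [16] asserts that
$$e(IJ)^{1/d}\le e(I)^{1/d}+e(J)^{1/d}$$
for ideals primary to the maximal ideal. Cutkosky's theorem [3] asserts that, for a graded family $I_n$ of such ideals in an analytically unramified local ring of dimension $d$, the sequences $d!\operatorname{length}(R'/I_n)/n^d$ and $e(I_n)/n^d$ converge to the same limit.

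For $\alpha\in\mathbb N^p$, set $\nu(\alpha):=\lim e(\mathfrak a_{n\alpha})^{1/d}/n$, and extend $\nu$ to $\mathbb Q^p_+$ by homogeneity. By (2.3.1) and the Minkowski inequality, $\nu$ is subadditive, and $|x|\le\nu(x)\le C|x|$ for some $C$. Hence $\nu$ is convex, and is locally Lipschitz on the relative interior of each face. A bounded convex function on the interior of a simplex extends continuously to the closed simplex [15, Thm. 10.3]. So there is a continuous convex homogeneous function $N$ on $\mathbb R^p_+$ that agrees with $\nu$ at the interior rational points, and $N(x)\ge|x|$.

By (2.4),
$$\nu(x-x_{i+1}\delta_i)\le\nu(x).\tag{3.2.1}$$
By convexity, $\nu(x-t\delta_i)\le\nu(x)$ for all rational $t$ between $0$ and $x_{i+1}$. Hence $N$ is admissible.

Next, let $x$ be a rational point of the relative interior of $\mathbb R^j_+$. For rational $t>0$, (3.2.1) and subadditivity yield
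$$\nu\bigl(x+(p-j)t\varepsilon_j\bigr)\le\nu\bigl(x+t(\varepsilon_{j+1}+\dots+\varepsilon_p)\bigr)\le\nu(x)+Cpt.$$
Letting $t\to0$, we get $N(x)=\nu(x)$.

Fix a nonzero $y\in\mathfrak m$. By (2.3.1), $\mathfrak a_{\alpha+\beta}$ contains $y^{c|\beta|}\mathfrak a_\alpha$ and $\mathfrak m^{c|\alpha+\beta|}$. Hence, for some $C'$,
$$\lambda(\alpha+\beta)-\lambda(\alpha)\le\operatorname{length}\bigl(R'/(y^{c|\beta|},\mathfrak m^{c|\alpha+\beta|})\bigr)\le C'|\beta|\,|\alpha+\beta|^{d-1}.\tag{3.2.2}$$

Let $\theta$ lie in the relative interior of $\Delta_j$, and take $\alpha_n\in\mathbb N^j$ with $\alpha_n/n\to\theta$. Given $\eta>0$, choose rational points $x^-,x^+$ of $\mathbb R_+^j$ within $\eta$ of $\theta$ such that $0<x_i^-<\theta_i<x_i^+$ for $i\le j$. Fix a common denominator of their coordinates, and let $n'$ be its largest multiple not exceeding $n$. For large $n$, both $\alpha_n-n'x^-$ and $n'x^+-\alpha_n$ lie in $\mathbb N^j$. So (3.2.2) gives
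$$\lambda(n'x^+)-O(\eta n^d)\le\lambda(\alpha_n)\le\lambda(n'x^-)+O(\eta n^d).$$
By Cutkosky's theorem and the continuity of $N$, it follows that $\lambda(\alpha_n)/n^d\to N(\theta)^d/d!$.

Finally, $\lambda(\alpha)/|\alpha|^d$ is bounded. So, by dominated convergence, the sum (2.3.2) divided by $n^{d+j-1}$ tends to $\int_{\Delta_j}N^d/d!$. The assertion now follows from (2.2), (2.1.1) and (3.1.1). ∎

**(3.3) Example.** Let $M=\bigoplus\mathfrak m^{a_i}T_i$ with integers $1\le a_1\le\dots\le a_p$. Since $g$ is triangular, $M'=\bigoplus\mathfrak m^{a_i}R'U_i$. So $\mathfrak a_\alpha=\mathfrak m^{\sum a_i\alpha_i}R'$, and (2.3.2) and (3.1.2) yield
$$b_j(M)=e(R)\,h_d(a_1,\dots,a_j).$$
This formula is a special case of one due to Kirby and Rees [11].

## 4. Three multiplicities

**(4.1)** (*One change of sign*). Say that a function $u$ on an interval *crosses upward* if there is a point $s_0$ such that $u\le0$ to the left of $s_0$ and $u\ge0$ to the right. For example, a convex function that vanishes at the left end crosses upward. If $u$ crosses upward, if $\int u\,d\mu=0$ for a positive measure $\mu$, and if $w$ is bounded and nondecreasing, then
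$$\int uw\,d\mu=\int u\,\bigl(w-w(s_0)\bigr)\,d\mu\ge0.$$
If $w$ is nonincreasing, the inequality is reversed.

**(4.2) Theorem.** *Let $d$ and $p$ be arbitrary, and set $b_j:=b_j(M)$.*

(1) *The numbers $\bar b_j:=b_j\big/\binom{d+j-1}{d}$ are nondecreasing in $j$.*

(2) *Given $1\le m<j<l\le p$, there are unique reals $0<a\le a'\le a''$ such that* (1.1) *holds at the three indices $m$, $j$, $l$ for the sequence consisting of $m$ terms $a$, then $j-m$ terms $a'$, then $l-j$ terms $a''$.*

**Proof.** Take $N$ as in (3.2). By (3.1.1), $\bar b_j$ is the mean of $N^d$ on $\Delta_j$.

The partial sums of a uniform point of $\Delta_n$ are the order statistics of $n-1$ independent uniform points of $[0,1]$. Adding more points can only lower each order statistic. So, for $n\le n'$, uniform points $x\in\Delta_n$ and $x'\in\Delta_{n'}$ can be coupled so that the hypothesis of (3.1.3) holds. Hence (1) holds.

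Consider (2). Set $a:=\bar b_m^{1/d}$. By (1), there is a unique $a'\ge a$ giving the required value of $b_j$. Let $\omega\in\Delta_m$ and $\omega'\in\Delta_{j-m}$ be independent and uniform. For $0\le s\le1$, set
$$G(s):=\bigl(\mathbb E\,N((1-s)\omega,\,s\omega')^d\bigr)^{1/d}\quad\text{and}\quad L(s):=(1-s)a+sa'.$$
Then $G$ is convex, by the convexity of $N$ and the triangle inequality in $L^d$. Also $G(0)=L(0)$. So $G^d-L^d$ crosses upward.

For $n>m$, let $\mu_n$ be the probability measure on $[0,1]$ with density proportional to $s^{n-m-1}(1-s)^{m-1}$. It is the law of $x_{m+1}+\dots+x_n$ on $\Delta_n$. So
$$\int G^d\,d\mu_j=\bar b_j=\int L^d\,d\mu_j,$$
the second equation by (3.1.2) and the choice of $a'$. Apply the coupling above to the coordinates beyond the $m$th; it gives $\bar b_l\ge\int G^d\,d\mu_l$. Since $d\mu_l/d\mu_j$ is a multiple of $s^{l-j}$, (4.1) yields
$$\bar b_l\ge\int G^d\,d\mu_l\ge\int L^d\,d\mu_l.$$
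Thus $b_l$ is at least the value of $h_d$ obtained by taking $a''=a'$. Since $h_d$ increases strictly to infinity with $a''$, the assertion follows. ∎

## 5. Linearization; rank four

**(5.1)** (*The statement $P(d,j)$*). Let $0<a_1\le\dots\le a_j$, and set $\ell(x):=\sum a_ix_i$. Let $f$ be a continuous convex function on $\mathbb R^j_+$, homogeneous of degree 1, such that
$$\mathbb E_m[\ell^{d-1}f]=0\quad\text{for }1\le m\le j.\tag{5.1.1}$$
Denote by $P(d,j)$ the statement that, for all such $\ell$ and $f$,
$$\mathbb E_j[x_j\ell^{d-1}f]\ge0.\tag{5.1.2}$$

In proving it, we may assume that $f$ is smooth on a neighborhood of $\Delta_j$. Indeed, compose $f|\Delta_j$ with a slight contraction toward the barycenter, mollify, and extend by homogeneity. Then restore (5.1.1) by subtracting a linear form. This form exists and is small, because the matrix of the numbers $\mathbb E_m[\ell^{d-1}x_i]$ is triangular with positive diagonal. For smooth $f$, the gradient is bounded, and convexity and Euler's identity give
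$$\nabla f(x)\cdot x=f(x)\quad\text{and}\quad\nabla f(x)\cdot x'\le f(x')\quad\text{for }x'\in\mathbb R^j_+.\tag{5.1.3}$$

**(5.2) Lemma.** *Assume $P(d,j)$ for all $j<p$. Then, for every admissible $N$, there are unique reals $0<a_1\le\dots\le a_p$ such that $b_j(N)=h_d(a_1,\dots,a_j)$ for all $j$.*

**Proof.** Take $a_1:=N(\varepsilon_1)$. Suppose $a_1\le\dots\le a_j$ have been found, with $j<p$. On $\mathbb R^j_+$, set
$$f:=N^d/\ell^{d-1}-\ell.$$
The function $s^d/t^{d-1}$ is convex for $s\ge0$ and $t>0$, and is increasing in $s$. Hence $f$ is convex. By (3.1.2), it satisfies (5.1.1). So $\mathbb E_j[x_jN^d]\ge\mathbb E_j[x_j\ell^d]$.

Now, $\gamma_j+\gamma_{j+1}$ has density $te^{-t}$, and $N$ is nondecreasing along $\delta_j$. Therefore,
$$\begin{aligned}d!\,b_{j+1}(N)&\ge\mathbb E\,N(\gamma_1,\dots,\gamma_{j-1},\gamma_j+\gamma_{j+1})^d=\mathbb E_j[x_jN^d]\\&\ge\mathbb E_j[x_j\ell^d]=d!\,h_d(a_1,\dots,a_j,a_j).\end{aligned}$$
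So the equation $h_d(a_1,\dots,a_j,t)=b_{j+1}(N)$ has a unique positive root, and it is at least $a_j$. ∎

**(5.3) Proposition.** *The statement $P(d,j)$ holds if $d=1$ or $j\le3$.*

**Proof.** If $j=1$, then $f=0$; so assume $j\ge2$. By (3.1.1), we may work on the simplices. For $0\le u<1$, let $F(u)$ be the mean of $f$ on the slice $x_j=u$ of $\Delta_j$, taken with the weight $\ell^{d-1}$. By (5.1.1) for $m=j$ and by (4.1), it suffices to prove that $F$ crosses upward.

Suppose $d=1$ or $a_1=\dots=a_{j-1}$. Then the weight is constant on each slice. So $F(u)=\mathbb Ef((1-u)\omega+u\varepsilon_j)$ with $\omega$ uniform on $\Delta_{j-1}$. Hence $F$ is convex, and $F(0)=0$ by (5.1.1). Thus $F$ crosses upward.

It remains to treat the case where $j=3$ and $a_1<a_2$. At the two ends of the slice, $\ell$ has the values $L_i:=(1-u)a_i+ua_3$ for $i=1,2$. For $0\le\xi\le1$, let $\theta(u,\xi)$ be the point of the slice where
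$$\ell^d=(1-\xi)L_1^d+\xi L_2^d.$$
Then $F(u)=\int_0^1f(\theta(u,\xi))\,d\xi$.

Fix $u\in(0,1)$, and set $\tilde\theta:=\theta-u\,\partial\theta/\partial u$. This point lies on the line spanned by $\Delta_2$. Since $L_i-uL_i'=a_i$, differentiation yields
$$v(\xi):=\ell(\tilde\theta)^d=\frac{\bigl((1-\xi)L_1^{d-1}a_1+\xi L_2^{d-1}a_2\bigr)^d}{\bigl((1-\xi)L_1^d+\xi L_2^d\bigr)^{d-1}},$$
with $\ell(\tilde\theta)>0$. The function $v$ is convex, again by the convexity of $s^d/t^{d-1}$. Moreover, $v(0)=a_1^d$ and $v(1)=a_2^d$. Set $\rho:=L_2/L_1$. Then $1<\rho\le a_2/a_1$; so
$$v'(0)/v(0)=d\,(\rho^{d-1}a_2/a_1-1)-(d-1)(\rho^d-1)\ge\rho^d-1>0.$$
Hence $v$ is increasing, and $\tilde\theta$ lies in $\Delta_2$. More precisely, $\tilde\theta=\theta(0,\eta)$, where $\eta(\xi)$ is a convex increasing bijection of $[0,1]$. In particular, $d\xi/d\eta$ is bounded and nonincreasing.

On $\Delta_2$, the function $f$ is convex, and it vanishes at $\varepsilon_1$ by (5.1.1) for $m=1$. So $f(\theta(0,\eta))$ crosses upward. Its integral against $d\eta$ vanishes by (5.1.1) for $m=2$. Hence convexity and (4.1) yield
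$$F(u)-uF'(u)\le\int_0^1f(\tilde\theta)\,d\xi=\int_0^1f(\theta(0,\eta))\,\frac{d\xi}{d\eta}\,d\eta\le0.$$
Thus $F(u)/u$ is nondecreasing, and so $F$ crosses upward. ∎

## 6. Dimension two

**(6.1) Setup.** Take $d=2$ and $j\ge2$, and let $\ell$ and $f$ be as in (5.1), with $f$ smooth. Set $n:=j-1$ and
$$a:=a_j,\quad A:=a_1+\dots+a_n,\quad q:=\frac{2a}{A+2a},\quad w:=\frac{qA}{2}.$$
Then $0<q<1$, and
$$a-w=qa\quad\text{and}\quad\frac{a}{A+a}=\frac{q}{2-q}.\tag{6.1.1}$$
Set $\sigma_m:=\mathbb E_mf$. For $1\le m<n$, set
$$\beta_m:=a_{m+1}-a_m,\qquad D_m:=\sum_{m<i\le n}x_i\partial_i,\qquad\Lambda_m:=\sigma_m-\sigma_n+\mathbb E_n[D_mf].$$
On $\mathbb R_+^n$, convexity gives $f(x_1,\dots,x_m,0,\dots,0)\ge f(x)-D_mf(x)$. So $\Lambda_m\ge0$. Set $\Lambda:=\sum\beta_m\Lambda_m$.

For a polynomial $Q$ and $i\le m$, integration by parts gives
$$\mathbb E_m[Q\,x_i\partial_if]=\mathbb E_m\bigl[\bigl((x_i-1)Q-x_i\partial_iQ\bigr)f\bigr].\tag{6.1.2}$$
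Also, on $\mathbb R^n_+$, Euler's identity gives $\sum_{i\le n}a_ix_i\partial_if=a_1f+\sum\beta_mD_mf$. Since $\mathbb E_n[\ell f]=0$, these two formulas yield
$$a_1\sigma_n+\sum\beta_m\mathbb E_n[D_mf]=-A\sigma_n.\tag{6.1.3}$$

**(6.2) Lemma.** *We have $(A+a)\sigma_n\le-\Lambda$.*

**Proof.** By the definition of $\Lambda_m$, (6.1.3) may be rewritten as
$$(A+a_n)\sigma_n=\sum_{m<n}\beta_m(\sigma_m-\Lambda_m).$$
The same identity holds with any smaller positive integer in place of $n$, with the corresponding nonnegative $\Lambda_m$. So $\sigma_m\le0$ for all $m\le n$, by induction. Hence $(A+a_n)\sigma_n\le-\Lambda$. The assertion follows, as $a\ge a_n$. ∎

**(6.3) Lemma.** *Let $X$ be the random vector in $\mathbb R^n_+$ with coordinates*
$$X_i:=\gamma_i\bigl(\ell(\gamma_1,\dots,\gamma_j)+w+qa_i\bigr).$$
*Then $\mathbb E_j[x_j\ell f]\ge-\mathbb Ef(X)$.*

**Proof.** On $\mathbb R^j_+$, we have $\sum_{i\le n}x_i\partial_if=f-x_j\partial_jf$. So (6.1.2) gives
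$$\begin{aligned}\mathbb E_j\Bigl[(\ell+w)\sum_{i\le n}x_i\partial_if\Bigr]&=\mathbb E_j\bigl[\bigl((\ell+w)(2-x_j)+ax_j\bigr)f\bigr],\\ \mathbb E_j\Bigl[q\sum_{i\le n}a_ix_i\partial_if\Bigr]&=\mathbb E_j\bigl[q(\ell-ax_j-A)f\bigr].\end{aligned}$$
Add these equations. On the right, the constant $2w-qA$ vanishes, and so does the coefficient $a-w-qa$ of $x_j$. Therefore,
$$\mathbb E\bigl[\nabla f(\gamma_1,\dots,\gamma_j)\cdot X\bigr]=(2+q)\,\mathbb E_j[\ell f]-\mathbb E_j[x_j\ell f].$$
The first term on the right vanishes by (5.1.1). The left side is at most $\mathbb Ef(X)$ by (5.1.3). ∎

**(6.4) Lemma.** *Let $B$ be a sum of $k\ge1$ of the $\gamma_i$. Let $\phi$ be a convex function on $\mathbb R_+$, continuous at $0$, of class $C^2$ for $t>0$, and with bounded derivative. Then*
$$\mathbb E\bigl[B\bigl(\phi(B+q)-\phi(B)-q\phi'(B)\bigr)\bigr]\le(e^q-1-q)\,\mathbb E\bigl[\phi(0)-\phi(B)+B\phi'(B)\bigr].$$

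**Proof.** Let $\pi(t):=t^{k-1}e^{-t}/(k-1)!$ be the density of $B$. Then
$$\mathbb P(B>t)=e^{-t}\sum_{i<k}t^i/i!\ge\pi(t).$$
Hence, for $0\le s\le t$,
$$(t-s)\pi(t-s)\le e^s\,t\pi(t)\le e^s\,t\,\mathbb P(B>t).$$
By Taylor's formula, the expectation on the right of the assertion is
$$I:=\int_0^\infty t\phi''(t)\,\mathbb P(B>t)\,dt.$$
Similarly, the left side is
$$\int_0^q(q-s)\int_s^\infty\phi''(t)\,(t-s)\pi(t-s)\,dt\,ds.$$
Since $\phi''\ge0$, it is at most $I\int_0^q(q-s)e^s\,ds=(e^q-1-q)I$. ∎

**(6.5) Theorem.** *The statement $P(2,j)$ holds for every $j$.*

**Proof.** The case $j=1$ is trivial. For $j\ge2$, it suffices by (6.3) to prove that $\mathbb Ef(X)\le0$.

Set $\gamma:=(\gamma_1,\dots,\gamma_n)$. For $m<n$, split $\gamma$ as $\gamma_{\le m}+\gamma_{>m}$ according to the index, and set $B_m:=|\gamma_{>m}|$. Since $a_i=a_1+\sum_{m<i}\beta_m$, we have
$$X=\bigl(a_1|\gamma|+a\gamma_j+w+qa_1\bigr)\gamma+\sum_{m<n}\beta_m\bigl(B_m\gamma+q\gamma_{>m}\bigr).\tag{6.5.1}$$

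Fix $m$, and set $\omega:=\gamma_{>m}/B_m$. Then $\gamma_{\le m}$, $\omega$ and $B_m$ are independent. By homogeneity,
$$f(B_m\gamma+q\gamma_{>m})=B_m\,f\bigl(\gamma_{\le m}+(B_m+q)\omega\bigr).$$
Apply (6.4) with $B:=B_m$ and $\phi(t):=\mathbb Ef(\gamma_{\le m}+t\omega)$. Here $\phi(0)=\sigma_m$ and $\mathbb E\phi(B)=\sigma_n$ and $\mathbb E[B\phi'(B)]=\mathbb E_n[D_mf]$. So
$$\mathbb Ef(B_m\gamma+q\gamma_{>m})\le\mathbb E[B_mf(\gamma)]+q\,\mathbb E_n[D_mf]+(e^q-1-q)\Lambda_m.$$

Now, $f$ is subadditive, $\gamma_j$ is independent of $\gamma$ with mean 1, and $a_1|\gamma|+\sum\beta_mB_m=\ell(\gamma)$. Hence (6.5.1) yields
$$\mathbb Ef(X)\le\mathbb E_n[\ell f]+(a+w)\sigma_n+q\Bigl(a_1\sigma_n+\sum\beta_m\mathbb E_n[D_mf]\Bigr)+(e^q-1-q)\Lambda.$$
The first term vanishes. By (6.1.3) and (6.1.1), the next two sum to
$$(a+w-qA)\sigma_n=(a-w)\sigma_n=qa\sigma_n.$$
Therefore, (6.2) and (6.1.1) give
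$$\mathbb Ef(X)\le\Bigl(e^q-1-q-\frac{q^2}{2-q}\Bigr)\Lambda=\Lambda\sum_{k\ge2}\Bigl(\frac1{k!}-\frac1{2^{k-1}}\Bigr)q^k\le0.\qquad∎$$

## 7. The classification

**(7.1) Theorem.** *Let $R$ be a Noetherian local ring of dimension $d\ge1$, and assume $d\le2$ or $p\le4$.*

(1) *For every submodule $M\subseteq\mathfrak mR^p$ of finite colength, there are unique real numbers $0<a_1\le\dots\le a_p$ such that*
$$e^{p-j}(M)=h_d(a_1,\dots,a_j)\quad\text{for }1\le j\le p.$$

(2) *As $M$ varies, the closure of the set of positive multiples of the vectors $(e^{p-1}(M),\dots,e^0(M))$ is*
$$\bigl\{\bigl(h_d(a_1),\,h_d(a_1,a_2),\,\dots,\,h_d(a_1,\dots,a_p)\bigr)\ \big|\ 0\le a_1\le\dots\le a_p\bigr\}.$$

**Proof.** By (5.3) and (6.5), $P(d,j)$ holds for all $j<p$. So (3.2) and (5.2) yield (1).

The set displayed in (2) is stable under positive multiples. It is closed, because $h_d(a_1,\dots,a_p)\ge a_p^d$. So it contains the closure in question by (1). Conversely, by (3.3), each of its points with positive rational $a_i$ has a multiple that comes from a module, and these points are dense. ∎

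**(7.2) Corollary.** *Let $d\ge2$, and let $p$ be arbitrary. Then there are real numbers $0<c_1\le\dots\le c_p$ such that, for all $j$,*
$$\binom{j+1}{2}\,e^{p-j}(M)\Big/\binom{d+j-1}{d}=h_2(c_1,\dots,c_j).$$

**Proof.** Take $N$ as in (3.2), and set $N_1(x):=N(x)^{d/2}|x|^{1-d/2}$. Since $d/2\ge1$, this function is admissible. Moreover, $N_1^2=N^d$ on each $\Delta_j$. So, by (3.1.1), the left side of the assertion is $\mathbb E_jN_1^2/2$. Now apply (5.2) and (6.5) to $N_1$ with exponent 2. ∎

**(7.3) Example.** Take $d=2$ and $p=4$, and consider the sequence
$$(b_1,b_2,b_3,b_4)=(100,\ 700,\ 2500,\ 5190).$$
It satisfies all the conditions of (4.2); the strongest one on $b_4$, with $(m,j,l)=(2,3,4)$, requires $b_4\ge5189.06\ldots$. However, its first three terms give $(a_1,a_2,a_3)=(10,20,30)$. So (7.1) requires
$$b_4\ge h_2(10,20,30,30)=5200.$$
Thus no multiple of this sequence comes from a module, and inequalities among three terms do not suffice.

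**(7.4)** (*Relation to earlier work*). The monotonicity $e^k\ge e^{k+1}$ of Kleiman and Thorup [12] and Kirby and Rees [11], which is lifted to rational equivalence classes in [13, (7.5)], holds for much more general graded algebras than ours. For submodules of a free module, (4.2)(1) sharpens it to
$$e^{p-j-1}(M)\ge\frac{d+j}{j}\,e^{p-j}(M),$$
with equality for $M=\mathfrak mR^p$. Kirby and Rees [11] computed the associated multiplicities of a direct sum of nested ideals, and Hayasaka [6] computed the last two for an arbitrary direct sum of ideals. Theorem (7.1) says that, when $d\le2$ or $p\le4$, the direct sums of powers of $\mathfrak m$ already account for all modules up to scaling and closure. By (4.2) and (3.3), the same is true in general for any three of the multiplicities.

Several of the tools are borrowed. The function $N$ is a local analogue of the concave transforms on Okounkov bodies of Boucksom and Chen [1]; for the convex geometry of multiplicities of ideals, see Cutkosky [3] and Kaveh and Khovanskii [10]. Lemma (2.4) parallels Galligo's theorem on generic initial ideals [5]. Its proof adapts the device of differentiating in the parameter direction, as used by Ein, Küchle and Lazarsfeld [4]. Finally, (4.1) is the classical cut criterion; see Karlin and Novikoff [9].
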